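\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Feynman checkers:\\ {\Large a short proof of the uniform large-time asymptotic formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wave function in Feynman checkers, or the one-dimensional quantum walk, is a sum over zigzag lattice paths. M.~Skopenkov and A.~Ustinov proved a large-time asymptotic formula for it with an error bound uniform in the mass and the lattice step, and thereby settled a problem by R.~Feynman from 1965. We give a short self-contained proof of their theorem. We write the wave function as the constant term of a product of two powers of binomials and integrate over an off-center circle. On this circle, the inequality $y\le e^{y-1}$ bounds the integrand by a Gaussian. Two of the three inequalities assumed in the theorem turn out to be unnecessary.
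\end{abstract}

\tableofcontents

\section{Introduction}

Feynman checkers describe an electron on a line by means of lattice paths, each weighted according to its number of turns (see Definition~\ref{def-model}). We give a new proof of the main theorem of M.~Skopenkov and A.~Ustinov on this model \cite[Theorem~2]{SU}, which approximates the sum of the weights between the two peaks of the wave function (see Theorem~\ref{th-main}).

\subsection{Motivation}

R.~Feynman asked for a proof that the model turns into the quantum mechanics of a free particle when the time is large and the velocity is small \cite[Problem~2.6]{FH}. The lattice step $\eps$ has to tend to zero simultaneously. Hence an asymptotic formula for a fixed lattice does not answer the question: the error must be controlled uniformly in $\eps$. This uniformity accounts for most of the length of the known proof. Our aim is to find a representation of the wave function in which it follows from compactness.

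\subsection{Background}

\textbf{Fixed lattice step.}
In 2001 A.~Ambainis et al.\ found the main terms for unit mass and unit step \cite[Theorem~2]{ABNVW}. In 2003 H.~Carteret, M.~Ismail, and B.~Richmond \cite{CIR} treated the same case through a contour integral for Jacobi polynomials, using the steepest-descent analysis by W.~Gawronski and B.~Shawyer \cite{GS}. In 2012 T.~Sunada and T.~Tate estimated the error for an arbitrary fixed quantum walk by the stationary phase method \cite[Proposition~2.2]{ST}. In 2026 F.~Kuyanov, M.~Drmota, M.~Skopenkov, and A.~Ustinov used conformal mappings to obtain formulae covering all positions, including the peaks and the light cone \cite{KDSU}. Those are stated for a fixed mass and unit step.

\textbf{Varying lattice step.}
The estimate uniform in both the mass $m$ and the step $\eps$ is proved in \cite[\S12.3]{SU}. That proof starts with a Fourier integral over a momentum interval whose length, in units of $m$, is unbounded as $\eps\to0$. The interval is cut into about $1/m\eps$ pieces, which are handled by two estimates of oscillatory integrals from \cite[\S5.5]{Huxley}. Twelve further lemmas are needed, five of them checked in a separate file of computations. An extension up to the peaks, due to P.~Zakorko, is reported in \cite{KDSU} as a private communication; we have not seen its proof.

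\textbf{Sources of the method.}
For $m=\eps=1$, our constant-term formula is equivalent to \cite[Proposition~4]{SU}, and our integral and saddle points are essentially those of \cite{CIR,GS}. A circle-method treatment of this case near the origin is also mentioned in \cite[\S3.2]{SU}. U.~Haagerup and H.~Schlichtkrull \cite{HS} used Cauchy integrals over circles to get uniform upper bounds for Jacobi polynomials. The local estimate which we need is the classical Laplace method (see, e.g., \cite[Ch.~4]{Olver}).

\subsection{Contributions}

We prove \cite[Theorem~2]{SU} in full, and without its assumptions $\eps\le1/m$ and $t>C_\delta/m$ (see Theorem~\ref{th-main}). The proof rests on two observations.

First, in a suitable variable the contour of integration, the saddle points, and the phase stay nondegenerate at $m\eps=0$. So the continuum limit is an ordinary point of a compact set of parameters. Second, the contour can be taken to be an explicit circle, on which one elementary inequality gives a Gaussian bound for the whole integrand (see Lemma~\ref{l-gauss}).

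As a result, there are no oscillatory estimates, no partition into many intervals, and no boundary terms, and no derivative beyond the second is computed. The two components of the wave function are treated together. Apart from compactness, we use just the binomial theorem, the Cauchy and Taylor formulae, and the Gaussian integral.

\subsection{Organization of the paper}

The definition and the statements are in \S\ref{sec-model}, and the proofs are in \S\ref{sec-proofs}. The proofs rely neither on the cited literature nor on the remarks.

\section{The model (biased quantum walk)}\label{sec-model}

{\hrule\smallskip\footnotesize
\noindent\textbf{Question:} how does the wave function of an electron from a point source look after a long time?

\noindent\textbf{Assumptions:} any mass and lattice step; the average velocity stays away from those of the two peaks.

\noindent\textbf{Results:} an asymptotic formula with a uniform error bound; the free-particle kernel in the triple limit.
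\smallskip\hrule}

\subsection{Definition and identities}

\begin{definition}[{Cf.~\cite[Definition~2]{SU}}]\label{def-model}
Take a \emph{mass} $m>0$ and a \emph{lattice step} $\eps>0$. A \emph{checker path} $\gamma$ in $\eps\mathbb{Z}^2$ is made of \emph{right moves} $(\eps,\eps)$ and \emph{left moves} $(-\eps,\eps)$. Let $\mathrm{turns}(\gamma)$ count the pairs of consecutive moves of different kinds. The \emph{wave function} at a point $(x,t)\in\eps\mathbb{Z}^2$ with $t>0$ is
$$
a(x,t,m,\eps):=(1+m^2\eps^2)^{(1-t/\eps)/2}\,i\sum_\gamma(-im\eps)^{\mathrm{turns}(\gamma)},
$$
where $\gamma$ runs through the checker paths from $(0,0)$ to $(x,t)$ that begin with a right move. Write $a_1:=\Re a$ and $a_2:=\Im a$.
\end{definition}

Since $a(x,t,m,\eps)=a(x/\eps,t/\eps,m\eps,1)$, it is enough to have a formula for $\eps=1$. Put
\begin{equation}\label{eq-notation}
n:=1+m^2,\quad A:=\frac{t+x}{2},\quad B:=\frac{t-x}{2},\quad
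U(z):=\frac{1+mz}{\sqrt n},\quad V(z):=\frac{1-m/z}{\sqrt n}.
\end{equation}
Denote by $[z^0]\,G$ the constant term of a Laurent polynomial $G(z)$.

\begin{proposition}[Constant-term formula]\label{p-constant}
For $m>0$ and integers $|x|<t$ we have
\begin{align*}
a_1(x,t+1,m,1)&=\frac{m}{\sqrt n}\,[z^0]\,G_1, & G_1&:=U^{A-1/2}\,V^{B-1/2}, &&\text{if $x+t$ is odd;}\\
a_2(x+1,t+1,m,1)&=\frac{m}{\sqrt n}\,[z^0]\,G_2, & G_2&:=-z^{-1}U^{A}\,V^{B-1}, &&\text{if $x+t$ is even.}
\end{align*}
In each case the exponents of $U$ and $V$ are nonnegative integers.
\end{proposition}

\begin{example}
For $x=0$ and $t=2$ we get $G_2=-U/z$, hence $a_2(1,3,m,1)=-m^2/n$. This is the contribution of the path ``right, left, right''.
\end{example}

\subsection{Asymptotic formulae}

\begin{theorem}[Uniform asymptotic formula between the peaks]\label{th-main}
Let $m,\eps,\delta>0$, and let a point $(x,t)\in\eps\mathbb{Z}^2$ with $t>0$ satisfy
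\begin{equation}\label{eq-between}
|x|/t<1/\sqrt{1+m^2\eps^2}-\delta.
\end{equation}
Put
$$
\theta(x,t):=\frac t\eps\arcsin\frac{m\eps t}{\sqrt{(1+m^2\eps^2)(t^2-x^2)}}
-\frac x\eps\arcsin\frac{m\eps x}{\sqrt{t^2-x^2}}+\frac\pi4 .
$$
If $(x+t)/\eps$ is odd, then
\begin{equation}\label{eq-a1}
a_1(x,t+\eps,m,\eps)=\eps\sqrt{\frac{2m}{\pi}}\,
\frac{\sin\theta(x,t)}{\left(t^2-(1+m^2\eps^2)x^2\right)^{1/4}}
+O_\delta\left(\frac{\eps}{m^{1/2}t^{3/2}}\right).
\end{equation}
If $(x+t)/\eps$ is even, then
\begin{equation}\label{eq-a2}
a_2(x+\eps,t+\eps,m,\eps)=\eps\sqrt{\frac{2m}{\pi}}\sqrt{\frac{t+x}{t-x}}\,
\frac{\cos\theta(x,t)}{\left(t^2-(1+m^2\eps^2)x^2\right)^{1/4}}
+O_\delta\left(\frac{\eps}{m^{1/2}t^{3/2}}\right).
\end{equation}
\end{theorem}

Here $O_\delta(h)$ stands for a quantity of absolute value at most $Ch$, where $C$ depends on $\delta$ alone. The solution of the Feynman problem follows as in \cite[Corollary~5]{SU}.

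\begin{corollary}[Feynman triple limit]\label{cor-feynman}
Fix $m>0$. Let $(x,t,\eps)$ run through a sequence such that $(x,t)\in\eps\mathbb{Z}^2$, $t>0$, the number $(x+t)/\eps$ is even, and $1/t$, $x/t^{3/4}$, $\eps t^{1/2}$ all tend to $0$. Then
$$
\frac{a(x,t,m,\eps)}{2i\eps}\sim\sqrt{\frac{m}{2\pi t}}\,
\exp\left(-imt-\frac{i\pi}{4}+\frac{imx^2}{2t}\right).
$$
\end{corollary}

\begin{remark}
The reason for the uniformity is visible in~\eqref{eq-notation}. If $m\to0$ while $\lambda=mt$ and $v=x/t$ are fixed, then
$$
U^AV^B\to\exp\left(\tfrac{\lambda}{2}\left((1+v)z-(1-v)/z\right)\right).
$$
Up to a rescaling of $z$, this is the generating function of the Bessel functions. Its constant term is again an integral over a circle, with two distinct saddle points.
\end{remark}

\section{Proofs}\label{sec-proofs}

The subsections depend on each other as follows:
$$
\boxed{\text{\ref{ssec-identities}. (Proposition~\ref{p-constant})}}\longrightarrow
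\boxed{\text{\ref{ssec-main}. (Theorem~\ref{th-main})}}\longrightarrow
\boxed{\text{\ref{ssec-feynman}. (Corollary~\ref{cor-feynman})}}
$$

\subsection{Identities: counting straight runs (Proposition~\ref{p-constant})}\label{ssec-identities}

\begin{proof}[Proof of Proposition~\ref{p-constant}]
We repeat the standard count (cf.~\cite[Proposition~11]{SU}). The turns cut a path into straight runs, alternately right and left. There are $\binom{N-1}{r}$ ways to cut $N\ge1$ moves into $r+1$ nonempty runs.

A path with $2r+1$ turns has $r+1$ runs of each kind and the real weight $i(-im)^{2r+1}=m(-m^2)^r$. A path with $2r$ turns has $r+1$ right runs, $r$ left runs, and the imaginary weight $i(-m^2)^r$. A path to $(x,t+1)$ has $A+\frac12$ right and $B+\frac12$ left moves. A path to $(x+1,t+1)$ has $A+1$ right and $B\ge1$ left moves. Therefore, for the respective parities,
\begin{align*}
a_1(x,t+1,m,1)&=n^{-t/2}\,m\sum_{r\ge0}\binom{A-1/2}{r}\binom{B-1/2}{r}(-m^2)^r,\\
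a_2(x+1,t+1,m,1)&=n^{-t/2}\sum_{r\ge1}\binom{A}{r}\binom{B-1}{r-1}(-m^2)^r.
\end{align*}
By the binomial theorem, the two sums are the constant terms of
$$
(1+mz)^{A-1/2}(1-m/z)^{B-1/2}=n^{(t-1)/2}G_1
\quad\text{and}\quad
-\tfrac mz(1+mz)^{A}(1-m/z)^{B-1}=m\,n^{(t-1)/2}G_2 .\qedhere
$$
\end{proof}

\subsection{The main result: the Laplace method on a circle (Theorem~\ref{th-main})}\label{ssec-main}

The argument has four steps; the two lemmas stated along the way are proved right after it.
\begin{description}
\item[Step 1:] choosing the circle of integration;
\item[Step 2:] bounding the integrand by a Gaussian;
\item[Step 3:] computing the values at the saddle point;
\item[Step 4:] applying the Laplace method.
\end{description}

\begin{proof}[Proof of Theorem~\ref{th-main} modulo two lemmas]
Replacing $(x,t,m,\eps)$ by $(x/\eps,t/\eps,m\eps,1)$ changes neither~\eqref{eq-between} nor any term in \eqref{eq-a1}--\eqref{eq-a2}. So let $\eps=1$. Use notation~\eqref{eq-notation} and put
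$$
\lambda:=mt,\qquad v:=x/t,\qquad D:=\sqrt{1-nv^2}.
$$
The pair $(m,v)$ belongs to the set
$$
K:=\{(m,v):\ m\ge0,\ |v|\le1/\sqrt{1+m^2}-\delta\}.
$$
This set is compact, because $m\le1/\delta$ on it. We have $|v|<1$ and $D>0$ everywhere on $K$, \emph{including the points with $m=0$}. Thus positive continuous functions on $K$ are bounded above and below by positive constants depending on $\delta$ only.

\smallskip\textbf{Step 1.} Put
$$
z_0:=\frac{mv+iD}{1+v}\qquad\text{and}\qquad Q(z):=m|z|^2+2\Re z-m .
$$
Since $m^2v^2+D^2=1-v^2$, we have
\begin{equation}\label{eq-z0}
|z_0|^2=\frac{1-v}{1+v}=\frac BA,\qquad \frac1{z_0}=\frac{mv-iD}{1-v},\qquad Q(z_0)=0 .
\end{equation}
Our contour is given by the equation
\begin{equation}\label{eq-circle}
|z|^2+Q(z)=|z_0|^2 .
\end{equation}
This is the circle through $z_0$ with the center $-1/(1+m)$. The origin is strictly inside, because $Q(0)=-m<|z_0|^2$. Parametrize the upper half of the circle by
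$$
z(s):=-\frac1{1+m}+Re^{i(\psi+s)},\qquad -\psi\le s\le\pi-\psi,
$$
where $R>0$ and $\psi\in(0,\pi)$ are determined by $z(0)=z_0$. Both $R$ and $\psi$ are continuous on $K$. Hence $|z|$ and $1/|z|$ are $O_\delta(1)$ on the circle, and $2\sigma\le\psi\le\pi-2\sigma$ for some $\sigma=\sigma(\delta)>0$.

Let $k=1$ if $x+t$ is odd, and $k=2$ otherwise. The coefficients of $G_k$ are real. So by Proposition~\ref{p-constant} and the Cauchy formula, the left side of \eqref{eq-a1} or \eqref{eq-a2} respectively is
\begin{equation}\label{eq-integral}
\frac{m}{\pi\sqrt n}\,\Im J,\qquad\text{where}\qquad
J:=\int_{-\psi}^{\pi-\psi}G_k(z(s))\,\frac{z'(s)}{z(s)}\,ds .
\end{equation}

\smallskip\textbf{Step 2.} The circle has been chosen for the sake of the following estimate.

\begin{lemma}[Gaussian bound]\label{l-gauss}
There is $c=c(\delta)>0$ such that for all $\alpha,\beta\ge0$ and $s\in[-\psi,\pi-\psi]$ we have
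$$
|U(z(s))|^{\alpha}\,|V(z(s))|^{\beta}\le\exp\left(-c\lambda s^2+O_\delta\left(|\alpha-A|+|\beta-B|\right)\right).
$$
\end{lemma}

Take $\alpha$ and $\beta$ to be the exponents in $G_k$. We see that for $|s|\ge\sigma$ the integrand in~\eqref{eq-integral} is $O_\delta(e^{-c\lambda s^2})=O_\delta(s^2e^{-c\lambda s^2})$. Thus the part $|s|\ge\sigma$ contributes $O_\delta(\lambda^{-3/2})$ to $J$.

\smallskip\textbf{Step 3.} For $\Im z>0$, the numbers $U$ and $V$ lie in the upper half-plane if $m>0$, and equal $1$ if $m=0$. Using principal branches of the powers, write
$$
G_k=g_k\,U^AV^B,\qquad\text{where}\qquad g_1:=U^{-1/2}V^{-1/2},\qquad g_2:=-1/(zV).
$$
The logarithmic derivative of $U^AV^B$ is $\lambda\varphi'$, where $\varphi$ is the holomorphic function in the upper half-plane defined by $\varphi(z_0)=0$ and
\begin{equation}\label{eq-phi}
\varphi'(z)=\frac{1+v}{2(1+mz)}+\frac{1-v}{2z(z-m)}=\frac{(1+v)(z-z_0)(z-\bar z_0)}{2nz^2\,U(z)V(z)} .
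\end{equation}
This definition makes sense on the whole of $K$, including $m=0$.

Define two angles $\omega,p\in(-\pi/2,\pi/2)$ by
$$
e^{i\omega}=\frac{D+im}{\sqrt{n(1-v^2)}},\qquad e^{ip}=\frac{D+imv}{\sqrt{1-v^2}} .
$$
They are the two arcsines in the theorem, so that $\theta:=\theta(x,t)=t\omega-xp+\pi/4$. We have $z_0=i|z_0|e^{-ip}$ and
$$
\sqrt n\,e^{i(\omega\mp p)}=\frac{(D+im)(D\mp imv)}{1-v^2}=1+m\,\frac{\pm mv+iD}{1\pm v} .
$$
By~\eqref{eq-z0}, this means that $U(z_0)=e^{i(\omega-p)}$ and $V(z_0)=e^{i(\omega+p)}$. Both arguments lie in $(-\pi,\pi)$, hence are the principal ones. Together with~\eqref{eq-phi}, this gives
\begin{equation}\label{eq-values}
U^AV^B=e^{i(\theta-\pi/4)}e^{\lambda\varphi},\quad
z_0^2\varphi''(z_0)=\frac{iD}{n}\,e^{-2i\omega},\quad
g_1(z_0)=e^{-i\omega},\quad
g_2(z_0)=\frac{i\,e^{-i\omega}}{|z_0|}.
\end{equation}

\smallskip\textbf{Step 4.} The part $|s|\le\sigma$ is handled by the following standard fact.

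\begin{lemma}[Laplace method]\label{l-laplace}
Let $\sigma,c,C>0$. Let $f,g\colon[-\sigma,\sigma]\to\mathbb{C}$ be smooth functions, bounded by $C$ together with their first four derivatives. Assume that $f(0)=f'(0)=0$ and $\Re f(s)\le-cs^2$. Then for each $\lambda>0$ we have
$$
\int_{-\sigma}^{\sigma}g(s)e^{\lambda f(s)}\,ds=\sqrt{\frac{2\pi}{\lambda}}\,\frac{g(0)}{\sqrt{-f''(0)}}+O_{\sigma,c,C}(\lambda^{-3/2}),
$$
where the square root has positive real part.
\end{lemma}

Apply it to $f(s):=\varphi(z(s))$ and $g(s):=g_k(z(s))z'(s)/z(s)$. For $|s|\le\sigma$ the point $z(s)$ lies in the open upper half-plane. Hence $f$, $g$, and their derivatives are continuous in $(m,v,s)$ on the compact set $K\times[-\sigma,\sigma]$, and $C$ can be chosen depending on $\delta$ only. We have $f(0)=f'(0)=0$ by~\eqref{eq-phi}. The inequality $\Re f(s)\le-cs^2$ follows from~\eqref{eq-values} and Lemma~\ref{l-gauss} for $(\alpha,\beta)=(A,B)$.

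It remains to extract the square root. By~\eqref{eq-z0} and~\eqref{eq-values}, we have
$$
\xi:=\frac{z'(0)}{z_0}=i+\frac{i}{(1+m)z_0}=\frac{D+i(1+m-v)}{(1+m)(1-v)}
\qquad\text{and}\qquad
-f''(0)=\frac Dn\left(\xi e^{-i\omega-i\pi/4}\right)^2 .
$$
The number $\xi e^{-i\omega}$ lies in the open first quadrant, being a positive multiple of
$$
(D+i(1+m-v))(D-im)=D^2+m(1+m-v)+iD(1-v).
$$
Therefore $\sqrt{-f''(0)}=\sqrt{D/n}\,\xi e^{-i\omega-i\pi/4}$. Since $g(0)=g_k(z_0)\xi$, Lemma~\ref{l-laplace} and Step~2 give
$$
J=\sqrt{\frac{2\pi n}{\lambda D}}\;e^{i\theta}\,e^{i\omega}g_k(z_0)+O_\delta(\lambda^{-3/2}).
$$
Here $e^{i\omega}g_1(z_0)=1$ and $e^{i\omega}g_2(z_0)=i\sqrt{(t+x)/(t-x)}$ by \eqref{eq-values} and~\eqref{eq-z0}. Substitute this into~\eqref{eq-integral}. Since
$$
\frac{m}{\pi\sqrt n}\sqrt{\frac{2\pi n}{\lambda D}}=\sqrt{\frac{2m}{\pi}}\,(t^2-nx^2)^{-1/4}
\qquad\text{and}\qquad m\lambda^{-3/2}=m^{-1/2}t^{-3/2},
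$$
we obtain \eqref{eq-a1} and \eqref{eq-a2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-gauss}]
Write $z=z(s)$ and $Q=Q(z)$. Expanding $|1+mz|^2$ and $|z-m|^2$, we get
$$
|U|^2-1=\frac{mQ}{n},\qquad |V|^2-1=-\frac{mQ}{n|z|^2}.
$$
Hence the inequality $y\le e^{y-1}$ for $y=|U|^2$ and $y=|V|^2$ gives
\begin{equation}\label{eq-key}
|U|^\alpha|V|^\beta\le\exp\left(\frac{mQ}{2n}\left(\alpha-\frac{\beta}{|z|^2}\right)\right).
\end{equation}
Replacing $(\alpha,\beta)$ by $(A,B)$ changes the exponent by $O_\delta(|\alpha-A|+|\beta-B|)$. By \eqref{eq-z0} and~\eqref{eq-circle}, the new exponent equals
$$
\frac{mQ}{2n}\cdot\frac{A\,(|z|^2-|z_0|^2)}{|z|^2}=-\lambda\,\frac{1+v}{4n|z|^2}\,Q^2 .
$$
So it suffices to bound $|Q|$ below by $|s|$ times a positive constant depending on $\delta$. By~\eqref{eq-circle} again,
$Q=Q(z)-Q(z_0)=-mQ+2\Re(z-z_0)$. Thus
$$
|Q|=\frac{2R}{1+m}\,|\cos(\psi+s)-\cos\psi|
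=\frac{4R}{1+m}\,\sin\left(\psi+\frac s2\right)\left|\sin\frac s2\right|
\ge\frac{4R\sin\sigma}{\pi(1+m)}\,|s|,
$$
because $\sigma\le\psi+s/2\le\pi-\sigma$ and $|s|\le\pi$.
\end{proof}

\begin{remark}
For $(\alpha,\beta)=(A,B)$, the exponent in~\eqref{eq-key} vanishes on the two circles $|1+mz|=\sqrt n$ and $|z|=|z_0|$, which meet at the saddle points $z_0$ and $\bar z_0$. It is negative in the two lunes between them. Contour~\eqref{eq-circle} is simply a third circle through the same two points, running inside the lunes.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{l-laplace}]
All the constants in this proof depend on $\sigma,c,C$ only. Put $q:=-f''(0)/2$; then $\Re q\ge c$. Write $f(s)=-qs^2+r(s)$, where $r(s)=f'''(0)s^3/6+O(s^4)$. On the segment joining $-\lambda qs^2$ with $\lambda f(s)$, the exponential function is bounded by $e^{-c\lambda s^2}$ in absolute value. So the Taylor formula on this segment gives
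$$
e^{\lambda f(s)}=e^{-\lambda qs^2}\left(1+\lambda r(s)\right)+O\left(\lambda^2s^6e^{-c\lambda s^2}\right).
$$
Multiplying by $g(s)=g(0)+g'(0)s+O(s^2)$, we get
$$
g(s)e^{\lambda f(s)}=e^{-\lambda qs^2}\left(g(0)+g'(0)s+\frac{\lambda g(0)f'''(0)}{6}s^3\right)
+O\left((s^2+\lambda s^4+\lambda^2s^6)\,e^{-c\lambda s^2}\right).
$$
Integrate over $[-\sigma,\sigma]$. The two odd terms give zero. The remainder gives $O(\lambda^{-3/2})$, by the substitution $s\mapsto s/\sqrt\lambda$. Finally, $\int_{\mathbb{R}}e^{-\lambda qs^2}ds=\sqrt{\pi/(\lambda q)}$, and the part $|s|\ge\sigma$ of this integral is at most $\sigma^{-2}\int_{\mathbb{R}}s^2e^{-c\lambda s^2}ds=O(\lambda^{-3/2})$ in absolute value.
\end{proof}

\subsection{The Feynman problem: expansion of the phase (Corollary~\ref{cor-feynman})}\label{ssec-feynman}

\begin{proof}[Proof of Corollary~\ref{cor-feynman}]
Apply \eqref{eq-a1} at the point $(x',t')=(x,t-\eps)$, and \eqref{eq-a2} at the point $(x',t')=(x-\eps,t-\eps)$. Since $\eps\to0$ and $x'/t'\to0$, both points eventually satisfy~\eqref{eq-between} for $\delta=1/2$. Using $\arcsin y=y+O(y^3)$ and $(1+m^2\eps^2)^{-1/2}=1+O(m^2\eps^2)$, at both points we get
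$$
\theta(x',t')=m\sqrt{t'^2-x'^2}+\frac\pi4+O(m^3\eps^2t)=\theta_0+O\left(m\eps+\frac{mx^4}{t^3}+m^3\eps^2t\right)=\theta_0+o(1),
$$
where $\theta_0:=mt-mx^2/(2t)+\pi/4$. The factors multiplying the sine and the cosine are equivalent to $\eps\sqrt{2m/(\pi t)}$, and the error terms are $o(\eps/\sqrt t)$. Therefore
$$
a(x,t,m,\eps)=\eps\sqrt{\frac{2m}{\pi t}}\left(\sin\theta_0+i\cos\theta_0+o(1)\right)
=2i\eps\sqrt{\frac{m}{2\pi t}}\,e^{-i\theta_0}\,(1+o(1)).\qedhere
$$
\end{proof}

\end{document}
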